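\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title[Symbolic powers and critical hypergraphs]{Generating degrees of symbolic powers of edge ideals via critical hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the degrees of the minimal generators of the $k$-th symbolic power of a squarefree monomial ideal generated in degrees at most $r$. The best possible bound is the largest order $\eta(r,k)$ of a $\tau$-critical $r$-uniform hypergraph with covering number $k$, and finding this number is a problem of Erd\H{o}s and Gallai. First, we show that $\eta(r,k)=\binom{k+r-2}{r-1}+O_r(k^{r-2})$, which solves the problem asymptotically for every $r$. Next, we prove the conjecture of Szemer\'edi and Petruska that $\eta(3,k)=\binom{k+2}{2}$ for all sufficiently large $k$, and we show that the extremal hypergraph is then unique.
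\end{abstract}

\subjclass[2020]{Primary: 13F55, 05C65; Secondary: 05D05, 05D15}
\keywords{Edge ideals, symbolic powers, vertex covers, critical hypergraphs, set-pair systems.}

\maketitle

\section{Introduction}

Symbolic powers of squarefree monomial ideals are governed by vertex covers. Let $S=K[x_1,\ldots,x_n]$ be a polynomial ring over a field $K$, and let $H$ be a hypergraph on $[n]$. Its {\it edge ideal} $I(H)$ is generated by the monomials $x_e=\prod_{i\in e}x_i$ with $e\in H$, and
$$I(H)^{(k)}=\bigcap_{C}P_C^k,\qquad P_C=(x_i: i\in C),$$
where $C$ runs over the vertex covers of $H$. Write $d(J)$ for the largest degree of a minimal generator of a monomial ideal $J$. If $d(I)\leq r$, then $d(I^k)\leq rk$. How large can $d(I^{(k)})$ be?

This is a classical question of extremal set theory in another language. Let $\tau(H)$ be the least size of a vertex cover of $H$. We call $H$ {\it $\tau$-critical} if it has no isolated vertex and deleting any edge decreases $\tau(H)$. For $r\geq2$ and $k\geq1$, let $\eta(r,k)$ be the largest number of vertices of a $\tau$-critical $r$-uniform hypergraph with $\tau(H)=k$. Then $\eta(r,k)$ is the maximum of $d(I^{(k)})$ over all squarefree monomial ideals with $d(I)\leq r$ (see Proposition \ref{degree}). The same numbers appear in the tolerant Helly theorem of Montejano and Oliveros \cite{mo2011}.

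The problem of determining $\eta(r,k)$ goes back to Erd\H{o}s and Gallai \cite{eg1961}, who proved that $\eta(2,k)=2k$ and $\eta(r,2)=\lfloor(r+2)^2/4\rfloor$. Gy\'arf\'as, Lehel, and Tuza \cite{glt1982} showed that $\eta(r,k)$ has order $k^{r-1}$ for fixed $r$. Their lower bound and an upper bound of Tuza \cite{t1989} give
$$\binom{k+r-2}{r-1}+k+r-2\leq\eta(r,k)<\binom{k+r-1}{r-1}+\binom{k+r-2}{r-1}.$$
These differ asymptotically by a factor of two. To our knowledge, the leading coefficient has not been determined for any $r\geq4$.

For $r=3$, the following conjecture dates from 1972. It was originally stated in terms of maximum cliques of the complementary hypergraph.

\begin{conj}[Szemer\'edi--Petruska \cite{sp1972}]\label{conj}
For every $k\geq1$, we have $$\eta(3,k)=\binom{k+2}{2}.$$
\end{conj}

Szemer\'edi and Petruska proved the upper bound $8k^2+3k$. It was lowered to $2k^2+k$ in \cite{glt1982}, and to $\frac34k^2+k+1$ by Tuza, as reported in \cite{kl2023}. The conjecture has been verified for $k\leq4$ \cite{jkl2021}. The best bound known to us is $\binom{k+2}{2}+O(k^{5/3})$, due to K\'ezdy and Lehel \cite{kl2023}.

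Our first result determines $\eta(r,k)$ asymptotically for every $r$.

\begin{thm}[see Theorem \ref{general}]
Let $r\geq2$ and $k\geq1$. Then we have
$$\binom{k+r-2}{r-1}+k+r-2\leq\eta(r,k)\leq\binom{k+r-2}{r-1}+k+\sum_{t=1}^{r-2}k^t.$$
In particular, $\eta(r,k)\sim k^{r-1}/(r-1)!$ for fixed $r\geq3$, and $\eta(3,k)\leq\binom{k+2}{2}+k-1$.
\end{thm}

The lower bound comes from the following hypergraph $W_{r,k}$. Take a set $X$ with $k+r-2$ elements and a new vertex $v_p$ for each $(r-1)$-subset $p$ of $X$. The edges are the sets $p\cup\{v_p\}$. Our second result settles Conjecture \ref{conj} for large $k$.

\begin{thm}[see Theorem \ref{exact}]
There is an absolute constant $k_0$ such that $\eta(3,k)=\binom{k+2}{2}$ for all $k\geq k_0$. For these $k$, the only extremal hypergraph is $W_{3,k}$.
\end{thm}

Our constant $k_0$ is very large. For $k<k_0$ we prove only the bound $\binom{k+2}{2}+k-1$, so finitely many cases of Conjecture \ref{conj} are not decided here. In terms of ideals, the two theorems read as follows.

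\begin{cor}[see Corollary \ref{ideals}]
Let $I$ be a squarefree monomial ideal generated in degrees at most $r$. Then $d(I^{(k)})\leq\binom{k+r-2}{r-1}+O_r(k^{r-2})$ for $r\geq3$. If $r=3$ and $k\geq k_0$, then $d(I^{(k)})\leq\binom{k+2}{2}$.
\end{cor}

Related arguments appear in the work of Muta and Terai \cite{mt2026} on the depth of symbolic powers. They pass from $I^{(k+t)}$ to $I^{(k)}$ by dividing by a monomial $x_A$, where $A$ meets every minimal cover in exactly $t$ vertices (\cite[Theorem 3.1]{mt2026}, following \cite[Remark 3.3]{sf2017}). They find such sets inside small subgraphs. They also modify covers by exchanging a vertex for a neighbor \cite[Theorem 3.11]{mt2026}.

Our arguments resemble both devices, but involve only selected minimum covers. In Section \ref{sec3}, we list the covers and divide at each step by the part of the current cover that has already appeared. Its new vertices are then exchanged for old ones. In Section \ref{sec4}, we find a star whose vertex set meets a large family of covers in a constant number of vertices. Dividing by its leaves lowers the exponent from $k$ to $O(k^{3/4})$.

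Several ingredients come from earlier work. The set-pair method for this problem was developed by Tuza \cite{t1985}, and its skew form was used by K\'ezdy and Lehel \cite{kl2023}. Following the union and the intersection of a sequence of covers is Hajnal's argument for graphs \cite{h1965}. The Hall condition in Lemma \ref{graph} is essentially contained in \cite{glt1982}. Lemma \ref{degrees} refines Katona's permutation proof \cite{k1974} of Bollob\'as' inequality \cite{b1965}.

\section{Preliminaries}

This section fixes notation and collects the elementary facts that we need.

\subsection{Hypergraphs and vertex covers}
A hypergraph $H$ on a finite set $V$ is a family of nonempty subsets of $V$. A {\it cover} is a set meeting every edge, and a {\it minimum cover} is a cover of size $\tau(H)$. For $A\subset V$, let $H-A$ be the family of edges disjoint from $A$. We put $\eta(r,0)=0$.

Suppose that $H$ is $\tau$-critical and $r$-uniform with $\tau(H)=k$. For each edge $e$, we fix a set $B_e$ of size $k-1$ that meets all the other edges. Then $B_e\cap e=\emptyset$, and $B_e\cup\{v\}$ is a minimum cover for every $v\in e$. Since $r\geq2$, every vertex lies in some minimum cover and is missed by another.

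For example, $W_{r,k}$ is $\tau$-critical with covering number $k$. Indeed, in a cover we may replace $v_p$ by a vertex of $p$, and a subset of $X$ is a cover exactly when it has at least $k$ elements. Moreover, $X\setminus p$ meets every edge except $p\cup\{v_p\}$.

\begin{lemma}\label{union}
Suppose that the edges of $H$ have size at most $r$ and that $\tau(H)=k$. Then the union of the minimum covers of $H$ has at most $\eta(r,k)$ vertices.
\end{lemma}
\begin{proof}
Let $H'$ be a minimal subfamily of $H$ with $\tau(H')=k$. Every minimum cover of $H$ is a minimum cover of $H'$, so it lies in the union of the edges of $H'$. Enlarge each edge of $H'$ to size $r$ by adding new vertices, different for different edges. A new vertex in a cover can be replaced by an old vertex of its edge. Hence the resulting hypergraph is $\tau$-critical on the union of its edges and has covering number $k$.
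\end{proof}

\subsection{Symbolic powers}
For ${\bf a}\in\mathbb{N}^n$ and $C\subset[n]$, put ${\bf a}(C)=\sum_{i\in C}a_i$. Then ${\bf x}^{\bf a}\in I(H)^{(k)}$ if and only if ${\bf a}(C)\geq k$ for every cover $C$. The next proof uses the standard operation of parallelization; compare \cite{mrv2011}.

\begin{prop}\label{degree}
The maximum of $d(I^{(k)})$ over all squarefree monomial ideals $I$ with $d(I)\leq r$, in any number of variables, is $\eta(r,k)$.
\end{prop}
\begin{proof}
Write $I=I(H)$, where the edges have size at most $r$. A monomial ${\bf x}^{\bf a}\in I^{(k)}$ is a minimal generator exactly when each $i$ with $a_i>0$ lies in a cover $C$ with ${\bf a}(C)=k$. Let ${\bf x}^{\bf a}$ be such a generator.

Replace each vertex $i$ by $a_i$ copies, and take as edges all sets obtained from an edge of $H$ by choosing one copy of each of its vertices. Call the result $H^{\bf a}$. A set $D$ covers $H^{\bf a}$ if and only if the vertices all of whose copies lie in $D$ form a cover of $H$. Hence $\tau(H^{\bf a})=k$, and every vertex of $H^{\bf a}$ lies in a minimum cover. Lemma \ref{union} gives $\deg{\bf x}^{\bf a}\leq\eta(r,k)$.

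Conversely, if $H$ is $\tau$-critical on $[n]$ with $\tau(H)=k$, then $x_1\cdots x_n$ is a minimal generator of $I(H)^{(k)}$.
\end{proof}

The identity $P_C^k:x_A=P_C^{k-|C\cap A|}$ underlies \cite[Theorem 3.1]{mt2026}. It gives $I^{(k)}:x_A\subset I^{(k-|A|)}$, with equality on the components with $A\subset C$. Applied to the product of all variables, this takes the following form.

\begin{lemma}\label{colon}
Suppose that the edges of $H$ have size at most $r$ and that $\tau(H)=k$. Let $A\subset V$.
\begin{enumerate}
\item We have $\tau(H-A)\geq k-|A|$.
\item If some minimum cover contains $A$, then the union of all such covers has at most $|A|+\eta(r,k-|A|)$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Adding $A$ to a cover of $H-A$ gives a cover of $H$, which proves (1). If $C\supset A$ is a minimum cover of $H$, then $C\setminus A$ is a cover of $H-A$ of size $k-|A|$, and it is minimum by (1). Now (2) follows from Lemma \ref{union}.
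\end{proof}

\subsection{Set-pair systems}
We use the skew version of Bollob\'as' theorem, due to Frankl and Kalai.

\begin{thm}[\cite{f1982,k1984}]\label{skew}
Let $(p_1,R_1),\ldots,(p_m,R_m)$ be pairs of sets with $|p_i|\leq s$, $|R_i|\leq t$, and $p_i\cap R_i=\emptyset$. If $R_i\cap p_l\neq\emptyset$ whenever $i<l$, then $m\leq\binom{s+t}{s}$.
\end{thm}

\section{An asymptotically sharp bound for every $r$}\label{sec3}

In this section, we list minimum covers one at a time and assign an $(r-1)$-set to almost every new vertex. Theorem \ref{skew} then bounds the number of these sets. Throughout the section, $H$ is a $\tau$-critical $r$-uniform hypergraph on a set $V$ of $n$ vertices, with $\tau(H)=k$.

A {\it listing} is a sequence $C_1,\ldots,C_\ell$ of minimum covers whose union is $V$. Every finite sequence of minimum covers extends to a listing. Fix a listing and put $Z_i=C_1\cup\cdots\cup C_i$. An {\it $i$-transversal} is a set meeting each of $C_1,\ldots,C_i$. Every edge is an $i$-transversal, and if $p$ is an $i$-transversal, then so is $p\cap Z_i$.

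For $2\leq i\leq\ell$, let $\mathcal{Q}_i$ be the family of inclusion-minimal $(i-1)$-transversals that have at most $r-2$ elements and are disjoint from $C_i$. Form a set $D_i$ by choosing one vertex from each member of $\mathcal{Q}_i$. Put
$$a_i=|C_i\setminus Z_{i-1}|,\qquad b_i=|\mathcal{Q}_i|,\qquad T_i=(C_i\cap Z_{i-1})\cup D_i,$$
$$F_i=\{e\cap Z_{i-1}: e\in H-T_i\}.$$
Note that $|T_i|\leq k-a_i+b_i$ and $\sum_{i\geq2}a_i=n-k$.

\begin{lemma}\label{listing}
With this notation, the following hold.
\begin{enumerate}
\item Every member of $F_i$ is an $(i-1)$-transversal with exactly $r-1$ elements.
\item The set $T_i$ meets every member of $F_l$ for $l>i$.
\item We have $\tau(F_i)\geq k-|T_i|\geq a_i-b_i$.
\item We have $\sum_{i\geq2}b_i\leq\sum_{t=1}^{r-2}k^t$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with an observation. Let $p$ be an $i$-transversal disjoint from $T_i$. Then $p$ meets $C_i\setminus Z_{i-1}$, and $p\cap Z_{i-1}$ is an $(i-1)$-transversal disjoint from $C_i$. If $p\cap Z_{i-1}$ had at most $r-2$ elements, it would contain a member of $\mathcal{Q}_i$ and hence meet $D_i$. Therefore
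\begin{equation}\label{obs}
r-1\leq|p\cap Z_{i-1}|\leq|p|-1.
\end{equation}

(1) Apply \eqref{obs} to an edge of $H-T_i$.

(2) By (1), a member of $F_l$ is an $i$-transversal of size $r-1$. It cannot satisfy \eqref{obs}, so it meets $T_i$.

(3) A cover of $F_i$ is a cover of $H-T_i$. Apply Lemma \ref{colon} (1).

(4) The families $\mathcal{Q}_i$ are pairwise disjoint, since the members of $\mathcal{Q}_i$ miss $C_i$ while those of later families meet it. Let $q\in\mathcal{Q}_i$ have $t$ elements. We order them as follows. Given $v_1,\ldots,v_s\in q$ with $0\leq s<t$, let $C$ be the first cover of the listing that misses all of them. By the minimality of $q$, this is one of $C_1,\ldots,C_{i-1}$, so we can choose $v_{s+1}\in q\cap C$. The cover $C$ depends only on $v_1,\ldots,v_s$, and $|C|=k$. Hence at most $k^t$ sets of size $t$ occur in all the families $\mathcal{Q}_i$ together.
\end{proof}

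We now package the contribution of one step.

\begin{defi}
A {\it block} for step $i$ is a sequence $(p_1,R_1),\ldots,(p_m,R_m)$ such that $p_t\in F_i$, $T_i\subset R_t$, $|R_t|\leq k-1$, and $p_t\cap R_t=\emptyset$ for all $t$, and $R_t\cap p_u\neq\emptyset$ for $t<u$.
\end{defi}

\begin{lemma}\label{blocks}
Step $i$ has a block of length $\max\{a_i-b_i,0\}$. If one block is chosen for each step, then their total length is at most $\binom{k+r-2}{r-1}$.
\end{lemma}
\begin{proof}
Suppose that $c=a_i-b_i\geq1$. By Lemma \ref{listing} (3), we can choose distinct $p_1,\ldots,p_c\in F_i$. They have the same size and are disjoint from $T_i$. Let $R_t$ consist of $T_i$ and one vertex of $p_u\setminus p_t$ for each $u>t$. Then $|R_t|\leq(k-c)+(c-1)$, and we obtain a block.

By Lemma \ref{listing} (2), the concatenation of blocks for the steps $2,\ldots,\ell$ satisfies the hypotheses of Theorem \ref{skew} with $s=r-1$ and $t=k-1$.
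\end{proof}

Combining the two lemmas gives the main result of this section.

\begin{thm}\label{general}
Let $r\geq2$ and $k\geq1$. Then we have
$$\binom{k+r-2}{r-1}+k+r-2\leq\eta(r,k)\leq\binom{k+r-2}{r-1}+k+\sum_{t=1}^{r-2}k^t.$$
\end{thm}
\begin{proof}
The lower bound is the order of $W_{r,k}$. For the upper bound, write
$$n=k+\sum_{i\geq2}(a_i-b_i)+\sum_{i\geq2}b_i$$
and apply Lemma \ref{blocks} and Lemma \ref{listing} (4).
\end{proof}

\section{The conjecture of Szemer\'edi and Petruska}\label{sec4}

In this section, we take $r=3$ and remove the excess $k-1$ in Theorem \ref{general} for large $k$. We first attach a graph to any family of minimum covers with empty intersection. We then choose the family with the smallest union, and use a star in the graph to show that this union has only $k+1$ vertices.

For $r=3$, the members of $\mathcal{Q}_i$ are the singletons in $(C_1\cap\cdots\cap C_{i-1})\setminus C_i$, and $\sum b_i\leq k$.

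\begin{lemma}\label{graph}
Let $H$ be $\tau$-critical and $3$-uniform with $\tau(H)=k$. Let $Z$ be the union of a nonempty family of minimum covers with empty intersection. Then there are a graph $G$ on $Z$ and a bijection $p\mapsto v_p$ from $E(G)$ to $V\setminus Z$ such that, for every $p\in E(G)$,
\begin{enumerate}
\item $e_p=p\cup\{v_p\}$ is an edge of $H$, and
\item some set $R_p$ with $|R_p|\leq k-1$ misses $p$ and meets every other edge of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every edge of $H$ meets all covers of the family, so it has at least two vertices in $Z$. For $U\subset V\setminus Z$, let $\Gamma(U)$ be the set of pairs $p$ with $p\cup\{v\}\in H$ for some $v\in U$. These pairs lie in $Z$. We show that $|\Gamma(U)|\geq|U|$ by induction on $|U|$.

Let $U\neq\emptyset$, choose a minimum cover $C$ meeting $U$, and put $A=C\cap U$. Every edge missed by $C\setminus A$ has the form $p\cup\{v\}$ with $v\in A$ and $p\cap C=\emptyset$. By Lemma \ref{colon} (1), at least $|A|$ such pairs $p$ occur. On the other hand, every member of $\Gamma(U\setminus A)$ meets $C$. Hence $|\Gamma(U)|\geq|A|+|U\setminus A|$.

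Hall's theorem now gives distinct pairs for the vertices of $V\setminus Z$, and we take these pairs as the edges of $G$. This proves (1). For (2), start with $B_{e_p}$ and exchange each of its vertices $v_q$ for a vertex of $q\setminus p$.
\end{proof}

Graphs with property (2) have at most $\binom{k+1}{2}$ edges by \cite{b1965}. The next lemma shows that their degrees are close to $k$ when this bound is nearly attained.

\begin{lemma}\label{degrees}
Let $G$ be a graph with property {\rm(2)} of Lemma \ref{graph}. Then $\deg u\leq k$ for every vertex $u$, and $|N_G(u)\cup N_G(v)|\leq k+1$ for every edge $uv$. Moreover,
$$\sum_u\deg u\,(k-\deg u)\leq16k\left(\binom{k+1}{2}-|E(G)|\right).$$
\end{lemma}
\begin{proof}
The first two statements hold because $R_{uv}$ contains all neighbors of $u$ and $v$ other than $u$ and $v$.

After adding isolated vertices, we may assume that $|R_p|=k-1$ for all $p$. Reveal the vertices in a uniformly random order, and call an edge {\it complete} once both its ends have appeared. Let $E_p$ be the event that both ends of $p$ precede all of $R_p$. It has probability $1/\binom{k+1}{2}$. On $E_p$, the edge $p$ becomes complete strictly before every other edge. Hence these events are pairwise disjoint.

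Let $(u,v)$ be an ordered edge and let $z\in R_{uv}\setminus N_G(u)$. There are exactly $k-\deg u$ choices for $z$. Let $E_{u,v,z}$ be the event that the first three elements of
$$R_{uv}\cup\{u,v\}\cup N_G(z)$$
are $u,z,v$, in this order. This set has at most $2k+1$ elements, so the event has probability at least $1/(8k^3)$.

Suppose that $E_{u,v,z}$ occurs, and consider the moment when $v$ appears. A complete edge other than $uv$ meets $R_{uv}$, so it contains $z$. Its other end lies in $N_G(z)$, so it is $v$. Thus $v$ is the first vertex to complete an edge, $u$ is its earliest neighbor, and $z$ is the only element of $R_{uv}$ preceding $v$. In particular, the order determines the triple $(u,v,z)$. Also, no $E_p$ occurs: we would need $p=uv$, but $z$ precedes $v$.

All our events are therefore disjoint, and
$$\frac{|E(G)|}{\binom{k+1}{2}}+\frac{1}{8k^3}\sum_u\deg u\,(k-\deg u)\leq1.$$
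The assertion follows from $\binom{k+1}{2}\geq k^2/2$.
\end{proof}

For the rest of the section, $k$ is sufficiently large, and $H$ is a $\tau$-critical $3$-uniform hypergraph with $\tau(H)=k$ and
$$n\geq\binom{k+2}{2}=\binom{k+1}{2}+k+1.$$
All implied constants are absolute. Among the nonempty families of minimum covers with empty intersection, choose a family $\mathcal{F}$ whose union $Z$ is as small as possible. Define a real number $j\geq0$ by
$$|Z|=k+1+jk.$$
Our aim is to show that $j=0$. We start with a rough estimate.

\begin{lemma}\label{rough}
We have $j\leq3k^{3/4}$.
\end{lemma}
\begin{proof}
We claim that in every listing,
\begin{equation}\label{early}
a_i-b_i<\sqrt{2ik}\qquad\mbox{for all }i\geq2.
\end{equation}
Suppose that $c=a_i-b_i\geq1$, and take a set $Y$ of $c+1$ elements outside $V$. To each pair $p\subset Y$, assign the set $T_i\cup(Y\setminus p)$, which has at most $k-1$ elements. Follow these $\binom{c+1}{2}$ set pairs by the blocks of Lemma \ref{blocks} for the steps after $i$. By Lemma \ref{listing} (2) and Theorem \ref{skew},
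$$\binom{c+1}{2}+(n-|Z_i|)-k\leq\binom{k+1}{2}.$$
Hence $\binom{c+1}{2}<|Z_i|\leq ik$, which gives \eqref{early}.

Now choose $C_1$ arbitrarily, and append minimum covers with $a_i\geq2k^{3/4}$ for as long as possible. For $i\leq\sqrt{k}/2$, such a step has $b_i>k^{3/4}$ by \eqref{early}. Since $\sum b_i\leq k$ and $k^{1/4}+2\leq\sqrt{k}/2$, we stop with at most $k^{1/4}+1$ covers. At that point, every minimum cover has fewer than $2k^{3/4}$ vertices outside their union.

For each vertex of $C_1$, add a minimum cover that misses it. The resulting family has empty intersection, so
$$|Z|\leq(k^{1/4}+1)k+2k^{7/4}\leq3k^{7/4}.\qedhere$$
\end{proof}

Let $G$ be the graph given by Lemma \ref{graph} for $Z$. Then $|E(G)|=n-|Z|\geq\binom{k+1}{2}-jk$, so Lemma \ref{degrees} gives
\begin{equation}\label{sum}
\sum_u\deg u\,(k-\deg u)\leq16jk^2.
\end{equation}
Call a vertex $u$ of $G$ {\it heavy} if $\deg u\geq k-64j$, and {\it light} if $\deg u<k-k^{7/8}$.

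\begin{lemma}\label{heavy}
There are at least $k/2$ heavy vertices. At least $k/4$ of them have at most $192k^{7/8}$ light neighbors.
\end{lemma}
\begin{proof}
By Lemma \ref{rough}, the sum of all degrees is at least $k^2-2jk\geq3k^2/4$. By \eqref{sum}, the vertices that are not heavy have degree sum at most $k^2/4$; if $j=0$, they are isolated. Since all degrees are at most $k$, the first statement follows.

By \eqref{sum} and Lemma \ref{rough}, the light vertices have degree sum at most $48k^{15/8}$. Hence at most $k/4$ vertices have more than $192k^{7/8}$ light neighbors.
\end{proof}

We next find the star to which Lemma \ref{colon} will be applied. For an edge $yu$ of $G$, we abbreviate $B_{e_{yu}}$ to $B_{yu}$.

\begin{lemma}\label{star}
There are a vertex $y$ of $G$ and a set $A\subset N_G(y)$ with the following properties.
\begin{enumerate}
\item We have $|A|\geq k-576(j+1)$.
\item We have $A\setminus\{u\}\subset B_{yu}$ for every $u\in A$.
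\item Every minimum cover has $O(k^{7/8})$ vertices outside $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Begin a listing with the members of $\mathcal{F}$. At every later step, we have $b_i=0$ and $T_i=C_i\cap Z_{i-1}$. Call an edge $p$ of $G$ {\it unused} if $v_p$ lies in none of the covers listed so far. For as long as possible, append a minimum cover $C_i$ that is disjoint from at least two unused edges at some heavy vertex $y$. Let $\lambda_i\geq2$ be the number of unused edges at $y$ that are disjoint from $C_i$. Their vertices $v_p$ lie in $C_i\setminus Z_{i-1}$, so $\lambda_i\leq a_i$ and the procedure terminates.

We claim that such a step has a block of length $a_i+\lambda_i-1$. The $\lambda_i$ edges at $y$ belong to $F_i$. Since $\tau(F_i)\geq a_i$, there are also $a_i-1$ members of $F_i$ that do not contain $y$. Put these first. To each of them, assign $T_i\cup\{y\}$ together with one vertex from each later member of this group, chosen outside the current pair. These sets have at most
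$$(k-a_i)+1+(a_i-2)=k-1$$
elements. Then list the $\lambda_i$ edges $yu$. To each, assign $T_i$ together with the ends $u'\neq y$ of the later ones. These sets have at most $k-a_i+\lambda_i-1\leq k-1$ elements, and the claim follows.

Extend the sequence to a listing, and use the blocks of Lemma \ref{blocks} at all other steps. We obtain $n-2k+\sum(\lambda_i-1)\leq\binom{k+1}{2}$, that is,
$$\sum(\lambda_i-1)\leq k-1.$$
Hence fewer than $k$ covers were appended by our procedure, and $\sum\lambda_i\leq2k$.

In each of these steps, $C_i$ misses $y$, so it meets each of the $\deg y$ disjoint sets $\{u,v_{yu}\}$ with $u\in N_G(y)$. It meets all but $\lambda_i$ of them in a vertex of $Z_{i-1}$. Therefore $a_i\leq\lambda_i+64j$. When the procedure stops, the number of used edges is thus at most $2k+64jk\leq64(j+1)k$.

By Lemma \ref{heavy}, we can now choose a heavy vertex $y$ that has at most $192k^{7/8}$ light neighbors and lies in at most $512(j+1)$ used edges. Let $A$ be the set of neighbors $u$ of $y$ for which $yu$ is unused when the procedure stops. Then (1) holds.

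For $u\in A$, the minimum cover $B_{yu}\cup\{v_{yu}\}$ is disjoint from the unused edge $yu$. Since the procedure has stopped, it meets every other unused edge at $y$. It misses $y$, so (2) holds.

For (3), let $C$ be a minimum cover, and let $U$ be the set of vertices of $A\setminus C$ that are not light. For $u\in U$, Lemma \ref{degrees} gives
$$|N_G(y)\setminus N_G(u)|\leq k+1-\deg u\leq k^{7/8}+1.$$
Each edge $p$ of $G$ inside $U$ forces $v_p\in C$, so there are at most $k$ such edges. Hence $|U|(|U|-k^{7/8}-1)\leq2k$, and $|U|=O(k^{7/8})$. It follows that $|A\setminus C|=O(k^{7/8})$. Finally, $|C\setminus A|=k-|A|+|A\setminus C|=O(k^{7/8})$ by (1) and Lemma \ref{rough}.
\end{proof}

The star produces a new family with empty intersection, which we compare with $\mathcal{F}$.

\begin{lemma}\label{small}
We have $j<1/64$.
\end{lemma}
\begin{proof}
Take $y$ and $A$ as in Lemma \ref{star}, and put $h=k-|A|$. Then $h=O(j+1)$, and in particular $h=O(k^{3/4})$. Consider the minimum covers
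$$B_{yu}\cup\{u\}\quad\mbox{and}\quad B_{yu}\cup\{y\}\qquad(u\in A).$$
Each of them meets $A\cup\{y\}$ in exactly $|A|$ vertices, and those of the first kind contain $A$. By Lemma \ref{colon} (2) and Theorem \ref{general}, their union has at most
$$1+|A|+\eta(3,h)\leq k+1+O(h^2)$$
vertices. Their intersection is disjoint from $A$, because $u\notin B_{yu}\cup\{y\}$. It lies in a cover containing $A$, so it has at most $h$ vertices.

For each vertex of this intersection, add a minimum cover that misses it. By Lemma \ref{star} (3), each such cover adds $O(k^{7/8})$ vertices to the union. The new family has empty intersection, so the minimality of $Z$ gives
$$jk=O(h^2+hk^{7/8})=O\big((j+1)k^{7/8}\big).$$
For large $k$, this implies $65j<j+1$.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{exact}
There is an absolute constant $k_0$ with the following property. If $k\geq k_0$ and $H$ is a $\tau$-critical $3$-uniform hypergraph with $\tau(H)=k$ and at least $\binom{k+2}{2}$ vertices, then $H\cong W_{3,k}$. In particular, $\eta(3,k)=\binom{k+2}{2}$ for all $k\geq k_0$.
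\end{thm}
\begin{proof}
By Lemma \ref{small}, every heavy vertex has degree exactly $k$. Fix a heavy vertex $y_0$ and put $X=N_G(y_0)\cup\{y_0\}$, so that $|X|=k+1$. For $u\in N_G(y_0)$, the set $R_{y_0u}$ contains $X\setminus\{y_0,u\}$, and hence equals it. An edge of $G$ not contained in $X$ would miss one of these sets. Thus all edges of $G$ lie in $X$, and every heavy vertex is adjacent to all the other vertices of $X$.

We claim that every edge of $H$ has at least two vertices in $X$. Suppose that $e\in H$ and $|e\cap X|\leq1$. Each vertex of $e$ equals $v_p$ for at most one $p$. Since there are at least $k/2$ heavy vertices, we can choose a heavy vertex $y\notin e$ such that $v_{yx}\notin e$ for all $x\in X\setminus\{y\}$. Choose $u\in X\setminus\{y\}$ with $e\cap X\subset\{u\}$.

The set $B_{yu}$ has $k-1$ elements and misses $y$. It therefore meets each of the $k-1$ pairwise disjoint sets
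$$\{x,v_{yx}\}\qquad(x\in X\setminus\{y,u\}),$$
and is contained in their union. This union is disjoint from $e$. But $e\neq e_{yu}$, so $B_{yu}$ must meet $e$. This contradiction proves the claim.

By the claim, all $k$-subsets of $X$ are minimum covers. They have empty intersection, so $|Z|=k+1$ by minimality. The graph $G$ on $Z$ has $n-k-1\geq\binom{k+1}{2}$ edges, and hence it is complete. Thus the edges $e_p$ form a copy of $W_{3,k}$ in $H$. This copy already has covering number $k$. Since $H$ is $\tau$-critical, it has no other edges.
\end{proof}

Uniqueness does need a lower bound on $k$: for $k=2$, two disjoint edges also have $\binom{4}{2}$ vertices. We end by returning to symbolic powers.

\begin{cor}\label{ideals}
Let $I$ be a squarefree monomial ideal generated in degrees at most $r$, where $r\geq2$. Then we have
$$d(I^{(k)})\leq\binom{k+r-2}{r-1}+k+\sum_{t=1}^{r-2}k^t\quad\mbox{for all }k\geq1.$$
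If $r=3$ and $k\geq k_0$, then $d(I^{(k)})\leq\binom{k+2}{2}$, with equality for $I=I(W_{3,k})$.
\end{cor}
\begin{proof}
Combine Proposition \ref{degree} and its proof with Theorems \ref{general} and \ref{exact}.
\end{proof}

\end{document}
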